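\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cI{\mathcal{I}}\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\bT{\mathbf{T}}\def\sR{\mathsf{R}}\def\sV{\mathsf{V}}
\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}\def\fg{\mathfrak{g}}\def\fgl{\mathfrak{gl}}
\def\fso{\mathfrak{so}}\def\fsp{\mathfrak{sp}}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\ev{\mathrm{ev}}\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}\def\qtr{\mathrm{qtr}}\def\gr{\mathrm{gr}\,}\def\cl{\mathrm{cl}}
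\def\hgt{\mathrm{ht}}\def\half{\tfrac12}

\title{Affine and degenerate affine BMW algebras:\\ Relations on tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Daugherty, Ram and Virk showed that the affine and degenerate affine Birman-Murakami-Wenzl (BMW) algebras, with higher Casimir elements as parameters, act on $M\otimes V^{\otimes k}$ for all modules $M$ over an orthogonal or symplectic quantum group or Lie algebra. We determine the image and the kernel of this universal action, for every rank, every $k$, and every $q$ which is not a root of unity. The kernel is generated by explicit partial traces of the first relations of the finite BMW or Brauer algebra. For $\fsp_{2r}$ there is one relation on each of $1,2,\ldots,r+1$ strands, and for $\fso_N$ there is a finite family on each of $1,2,\ldots,N+1$ strands. No family follows from the earlier ones. As an application we present the centralizer algebra of a Verma module tensored with $V^{\otimes k}$.
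\end{abstract}

\section*{Introduction}

Let $U$ be the enveloping algebra or the quantum group of $\fg=\fso_N$ or $\fsp_N$, and let $V$ be the defining representation. Building on \cite{Naz,OR}, Daugherty, Ram and Virk \cite[Theorems 2.2 and 2.5]{DRV2} showed that the degenerate affine BMW algebra $\cW_k$ and the affine BMW algebra $W_k$ act on $M\otimes V^{\otimes k}$ for all $U$-modules $M$ at once, provided that the parameters are certain central elements of $U$. This gives a homomorphism $\Phi$ into $U\otimes \End(V^{\otimes k})$. Their theorems do not say which operators arise in this way, or which relations these operators satisfy. The purpose of this paper is to answer both questions.

The main results are Theorems \ref{degmain} and \ref{affmain}. The image of $\Phi$ is the \emph{universal tantalizer} (tensor power centralizer). For $\fsp_N$ this is the algebra of all endomorphisms of the functor $M\mapsto M\otimes V^{\otimes k}$. For $\fso_N$ it is the part of that algebra fixed by a group of order at most four. To describe the kernel, let $d=r+1$ for $\fsp_{2r}$ and $d=N+1$ for $\fso_N$. Then $d$ is the first number of strands on which the finite Brauer and BMW algebras fail to act faithfully. If $\cK_d$ and $K_d$ are their kernels, then $\ker\Phi$ is generated, as a two-sided ideal of $\cW_k$ or of $W_k$, by
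$$\tr_j\big(\cK_d\,y_{j+1}^s\cdots y_d^s\big)
\qquad\hbox{or}\qquad
\tr_j\big(K_d\,Y_{j+1}\cdots Y_d\big),
\qquad 1\le j\le \min(k,d).$$
Here $\tr_j$ closes the last $d-j$ strands, and $s$ is $1$ for $\fso_N$ and $2$ for $\fsp_N$. The relations with $j=1$ amount to the characteristic identity of Bracken and Green \cite{BG,Gr}. Those with $j=d$ are the second fundamental theorem of invariant theory. Proposition \ref{sharp} shows that new relations appear at each of the $d$ steps.

For the trivial module $M$, the kernel was described by Lehrer and Zhang \cite{LZ1}. Orellana and Ram \cite{OR} studied the image for finite-dimensional irreducible $M$. Ehrig and Stroppel \cite{ES} and Rui and Song \cite{RS} identified the centralizer with a cyclotomic quotient of $\cW_k$ for certain parabolic Verma modules, when the rank is large compared with $k$; see \cite{GRS} for the quantum actions. In that range only a one-strand relation is needed. For the rank one case see \cite{ILZ,LZ2}. The closest earlier work is in type A. Cautis and Kamnitzer \cite{CK} identify annular $SL_n$ webs with equivariant modules over the quantum coordinate ring, and in their \S10 they discuss relations in the affine Hecke algebra of a shape similar to ours. Lacabanne and Vaz \cite{LV} treat generic parabolic Verma modules for $\fgl_n$. We know of no earlier presentation of the universal tantalizers in types B, C and D for general rank.

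Surjectivity follows fairly quickly from known results, and most of our work concerns the kernel. We use two borrowed tools: the polarization method of Procesi \cite{Pr}, and the closure of tangles around an annulus, as in \cite{CK}. They show that the kernel is spanned by diagrams which contain a relation of the finite algebra, on an unbounded number of strands. The new step reduces this infinite list to the generators above. In the degenerate case it is a generating function computation (Proposition \ref{classical}). In the affine case it is an unwinding argument, which leaves a statement about Hecke algebras (Lemmas \ref{unwind} and \ref{hecke}).

In Section \ref{sec:special} we give a criterion for the action on a single module $M$ to produce the whole centralizer, and we present the centralizer for Verma modules. We also record a short answer to the question of \cite{DRV2} on specializing the universal parameters. Roots of unity are not treated. For a module with a larger annihilator than a Verma module there are further relations, and we do not list them.

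\section{Universal tantalizers}\label{sec:universal}

In this section we define the algebras which will turn out to be the images of $\Phi$, and compute their ranks.

\paragraph{Preliminaries on classical type notation.}
Let $V=\CC^N$ carry a nondegenerate form with $(v,w)=\epsilon(w,v)$. Let $G=O_N$ ($\epsilon=1$, $N\ge3$) or $G=Sp_N$ ($\epsilon=-1$, $N\ge 2$), and let $\fg$ be its Lie algebra. Put $r=\lfloor N/2\rfloor$, $y=N-\epsilon$, $\rho_i=\half(y-2i+1)$, and
\begin{equation}\label{constants}
\begin{array}{c|ccc}
 & d & c & s\\ \hline
\fso_N & N+1 & 2 & 1\\
\fsp_N & r+1 & 1 & 2
\end{array}
\end{equation}
For a partition $\mu$, let $\hgt(\mu)$ be the number of boxes in the first $c$ columns of $\mu$. The dimension of the zero weight space of $V^{\otimes 2k}$ is
\begin{equation}\label{omega}
\omega_k=\hbox{the constant term of }\Big(N-2r+\sum_{i=1}^r(x_i+x_i^{-1})\Big)^{2k}.
\end{equation}

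Let $U=U\fg$ or $U=U_q\fg$. In the second case $q\in\CC^\times$ is not a root of unity, and we use the simply connected form, normalized as in \cite{DRV2}. A transcendental $q$ gives the generic quantum group. Write $L(\lambda)$ for the irreducible module of highest weight $\lambda$.

For $\fso_{2r}$ let $\sigma$ be the diagram automorphism of $U$, acting on $V$ so as to fix the highest weight vector. For $\fso_{2r+1}$ let $\sigma$ be an involution acting trivially on $U$ and by $-1$ on $V$. For $\fsp_{2r}$ let $\sigma=1$. The algebra $\tilde U=U\rtimes\langle\sigma\rangle$ plays the role of $G$. As for $G$, the simple summands of the tensor powers of $V$ are all the finite-dimensional simple $\tilde U$-modules with weights in $\ZZ^r$. In the orthogonal cases, $V^{\otimes N}$ contains the one-dimensional \emph{determinant module} $D$, on which $U$ acts trivially and $\sigma=-1$.

\paragraph{Preliminaries on the adjoint action.}
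Let $U$ act on itself, and on linear maps between $U$-modules, by $x\cdot\phi=\sum x_{(2)}\phi\, S^{-1}(x_{(1)})$. Let $\hat F\subseteq U$ be the locally finite part and let $\hat C=Z(U)$. The map $\mathrm{act}\colon M\otimes\End(M)\to M$, $m\otimes b\mapsto bm$, is $U$-linear. Hence the bijection
$$\Hom\big(V^{\otimes k},\End(M)\otimes V^{\otimes k}\big)\longrightarrow\End(M\otimes V^{\otimes k}),
\qquad \phi\longmapsto(\mathrm{act}\otimes 1)(1\otimes\phi),$$
is $U$-linear. Taking invariants and using $V\cong V^*$,
\begin{equation}\label{adjM}
\End_U(M\otimes V^{\otimes k})\cong\Hom_U\big(V^{\otimes 2k},\End(M)\big).
\end{equation}
The endomorphisms of the functor $M\mapsto M\otimes V^{\otimes k}$ are the elements of $U\otimes\End(V^{\otimes k})$ which commute with the diagonal action of $U$. By the same argument, they form the space
\begin{equation}\label{adjU}
\Hom_U\big(V^{\otimes k},\hat F\otimes V^{\otimes k}\big)\cong\Hom_U\big(V^{\otimes 2k},\hat F\big).
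\end{equation}

\subsection{The enveloping algebra case}

Let $U=U\fg$ and put $F=\hat F=U$. Let $\Gamma$ be the group of automorphisms of $U$ generated by $\sigma$; it is trivial unless $\fg=\fso_{2r}$. The \emph{universal tantalizer} is the $\Gamma$-fixed part of \eqref{adjU},
$$\cT_k=\big(U\fg\otimes\End(V^{\otimes k})\big)^G,\qquad\hbox{and we put}\qquad C=\cT_0.$$
Algebras of this kind are the quantum family algebras of Kirillov \cite{Ki}.

Let $\gamma=\sum b\otimes b^*$, for bases of $\fg$ which are dual under $\half\tr_V(x_1x_2)$. Let $\cA_k$ be the Brauer algebra, with generators $t_i,e_i$ normalized by $t_ie_i=\epsilon e_i$ and $e_i^2=\epsilon Ne_i$. The \emph{degenerate affine BMW algebra} $\cW_k$ is the $C$-algebra generated by $\cA_k$ and commuting elements $y_1,\ldots,y_k$. The relations are that $y_j$ commutes with $t_i$ and $e_i$ for $j\ne i,i+1$, and
$$t_iy_i=y_{i+1}t_i-(1-e_i),\qquad e_i(y_i+y_{i+1})=0=(y_i+y_{i+1})e_i,\qquad e_1y_1^\ell e_1=z_0^{(\ell)}e_1,$$
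where $z_0^{(\ell)}=\epsilon(\id\otimes\tr_V)((\half y+\gamma)^\ell)\in C$. (We have set the auxiliary generators $\kappa_0,\kappa_1$ of \cite{DRV2} equal to the elements of $C$ by which they act.) By \cite[Theorem 2.2]{DRV2} there is a $C$-algebra homomorphism
$$\Phi\colon\cW_k\longrightarrow\cT_k,\qquad \Phi(y_i)=\half y+\sum_{0\le \ell<i}\gamma_{\ell,i},$$
extending the action of $\cA_k$ on $V^{\otimes k}$.

We use the basis theorem for $\cW_k$ \cite{Naz,AMR,RS}: it is the algebra of dotted Brauer diagrams, and it is free over $C$ on the loopless diagrams with the dots placed at one chosen end of each arc. Closing the last $n-j$ strands on the right defines $\tr_j\colon\cW_n\to\cW_j$. Under $\Phi$ this becomes $\epsilon^{n-j}$ times the partial trace.

\subsection{The quantum group case}

Let $U=U_q\fg$. For a finite-dimensional module $L$, let $\check R^2_{M,L}$ be the action of $\cR_{21}\cR$ on $M\otimes L$. Define $\ell_L\colon L^*\otimes L\to U$ by
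$$\ell_L(a)\,m=(1\otimes\ev)(\check R^2_{M,L^*}\otimes1)(m\otimes a).$$
By Joseph--Letzter \cite{JL} and Caldero \cite{Ca} (see also \cite[Ch.\ 3]{VY}), these maps give an isomorphism of $U$-modules
\begin{equation}\label{PW}
\bigoplus_{\lambda\ \mathrm{dominant\ integral}}L(\lambda)^*\otimes L(\lambda)\ \xrightarrow{\ \sim\ }\ \hat F.
\end{equation}
It identifies $\hat C$ with the character ring of $\fg$. Let $F\subseteq\hat F$ be the image of the summands with $\lambda\in\ZZ^r$. This is the fixed algebra of the automorphism of $\hat F$ which changes the sign of the spin summands. Let $\Gamma$ be the group of automorphisms of $\hat F$ generated by this one and $\sigma$; it is trivial for $\fsp_N$. The \emph{universal tantalizer} $\bT_k$ is the $\Gamma$-fixed part of \eqref{adjU}, and we put $C=\bT_0$.

For $f\in\End_U(L\otimes V^{\otimes k})$, let $\cl_L(f)$ be the operator on $M\otimes V^{\otimes k}$ obtained by closing the strand $L$ around $M$:
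$$\cl_L(f)=(1\otimes\ev\otimes1)\,(\check R^2_{M,L^*}\otimes f)\,(1\otimes\mathrm{coev}\otimes1).$$
Here $\mathrm{coev}\colon\CC\to L^*\otimes L$ comes from the ribbon structure. The map $f\mapsto(1\otimes f)(\mathrm{coev}\otimes1)$ identifies $\End_U(L\otimes V^{\otimes k})$ with $\Hom_U(V^{\otimes k},L^*\otimes L\otimes V^{\otimes k})$. Since $\cR$ is fixed by $\sigma\otimes\sigma$, equations \eqref{adjU} and \eqref{PW} give a linear isomorphism
\begin{equation}\label{cliso}
\cl\colon\Big(\bigoplus_{\lambda\in\ZZ^r\ \mathrm{dominant}}\End_U\big(L(\lambda)\otimes V^{\otimes k}\big)\Big)^{\sigma}\ \xrightarrow{\ \sim\ }\ \bT_k.
\end{equation}

Let $z=\epsilon q^y$. We take framed tangles modulo the Kauffman relations: $T-T^{-1}=(q-q^{-1})(1-E)$, a curl is $z^{\pm1}$, and a free loop is $\epsilon\dim_q(V)$. The tangles on $k$ strands in a box span the finite BMW algebra $A_k$. The \emph{affine BMW algebra} $W_k$ is the $C$-algebra of \cite[\S2.2]{DRV2}, with generators $T_i^{\pm1},E_i,Y_i^{\pm1}$ and parameters
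$$Z_0^{(\ell)}=\epsilon(\id\otimes\qtr_V)((z\cR_{21}\cR)^\ell).$$
By Goodman--Hauschild \cite{GH} (see also \cite{GRS}), $W_k$ is the algebra of tangles on $k$ strands in the solid torus, with closed curves around the pole replaced by the corresponding parameters. The action $\Phi$ of \cite[Theorem 2.5]{DRV2} colors the pole by $M$ and the strands by $V$. Every tangle acts as $\pm\cl_{V^{\otimes m}}(f)$ for some $m$ and some $\sigma$-invariant $f$; see \eqref{taucl} below. So the parameters do lie in $C$, and we have
$$\Phi\colon W_k\longrightarrow\bT_k.$$

\begin{prop}\label{rank}
The algebras $\cT_k$ and $\bT_k$ are free $C$-modules of rank $\omega_k$.
\end{prop}
\begin{proof}
The separation of variables theorem \cite{Ko,JL,VY} says that $\hat F\cong\hat C\otimes\mathbb H$, where the multiplicity of $L(\lambda)$ in $\mathbb H$ is the dimension of its zero weight space. So \eqref{adjU} is free of rank $\omega_k$ over $\hat C$.

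The group $\Gamma$ acts faithfully on the polynomial ring $\hat C$. Under the Harish-Chandra isomorphism, $C=\hat C^\Gamma$ is the ring of polynomials in the $\mu_i+\rho_i$, or of Laurent polynomials in the $q^{2(\mu_i+\rho_i)}$, which are invariant under all signed permutations. So $C$ is also a polynomial ring, and the finite $C$-module $\hat C$ is projective. The $\Gamma$-fixed part of \eqref{adjU} is a direct summand over $C$. It is therefore finitely generated and projective, and so free by the Quillen--Suslin theorem. Its rank is $\omega_k$ by Galois descent for the fraction fields.
\end{proof}

\section{Presentations of the universal tantalizers}\label{sec:main}

In this section we prove that $\Phi$ is surjective and find generators of its kernel. The two statements are parallel, but the proofs are independent.

\subsection{The degenerate affine BMW algebra relations}

\paragraph{Preliminaries on invariants.}
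Let $x$ be the generic element of $\fg$. The ring $\bar C=\CC[\fg]^G$ is generated by the traces $\tr(x^\ell)$. For a finite set $\Sigma$ of letters, consider formal commuting products of symbols $(x^av,w)$ in which each letter of $\Sigma$ occurs once. Let $\cD(\Sigma)$ be the $\bar C$-module spanned by these products, subject only to
$$(x^av,w)=\epsilon(-1)^a(x^aw,v).$$
We extend the notation by linearity and by $(x^av,x^bw)=(-1)^b(x^{a+b}v,w)$. Reading the letters as vectors gives a map
$$\ev\colon\cD(\Sigma)\longrightarrow\big(\CC[\fg]\otimes(V^*)^{\otimes\Sigma}\big)^G.$$
The \emph{contraction} of $v$ with $w$ is the map $\cD(\Sigma)\to\cD(\Sigma\setminus\{v,w\})$ given by
$$(f(x)v,w)\mapsto\tr f(x),\qquad (f(x)v',w)\,(g(x)v,w')\mapsto(f(x)g(x)v',w').$$
Under $\ev$ it is the sum over a pair of dual bases of $V$, so it preserves $\ker(\ev)$. Exchanging the roles of $v$ and $w$, or moving a factor $x$ from $w$ to $v$, changes a contraction at most by a sign.

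Let $\cD^0(\Sigma)$ be the $\CC$-span of the products without $x$. The fundamental theorems of invariant theory (see \cite[Ch.\ 5 and 12]{GW}) say that $\ev$ maps $\cD^0(\Sigma)$ onto the multilinear invariants, and that the kernel is spanned by the multiples of
\begin{equation}\label{Weyl}
\det\big((v_a,w_b)\big)_{1\le a,b\le d}\quad\hbox{for $O_N$},\qquad
\mathrm{Pf}\big((v_a,v_b)\big)_{1\le a,b\le 2d}\quad\hbox{for $Sp_N$},
\end{equation}
with any distinct letters as arguments.

Put $\sR=(u-x^s)^{-1}$, expanded in powers of $u^{-1}$. Define $P(u)\in\bar C[u]$ by $P(u^s)=\det(u-x)$. Then $P$ is monic of degree $d-1$, and $P\,\tr(\sR)=sP'$. Let $\Theta_0=P$ and
$$\Theta_j(u)=\begin{cases}
P(u)\det\big((\sR v_a,w_b)\big)_{1\le a,b\le j},&\hbox{for $O_N$,}\\
P(u)\,\mathrm{Pf}\big((\sR v_a,v_b)\big)_{1\le a,b\le 2j},&\hbox{for $Sp_N$.}
\end{cases}$$
Let $\theta_j$ be the coefficient of $u^{-1}$ in $\Theta_j$. It has degree $s(d-j)$ in $x$, and $\theta_d$ is the relation \eqref{Weyl}. The \emph{last pair} of arguments of $\Theta_j$ is $(v,w)=(v_j,w_j)$ for $O_N$, and $(v,w)=(v_{2j-1},v_{2j})$ for $Sp_N$.

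Let $\cI(\Sigma)\subseteq\cD(\Sigma)$ be the $\bar C$-span of all products of one $\theta_j$, $1\le j\le d$, with symbols in the remaining letters. Here the arguments of $\theta_j$ may be any distinct letters, each multiplied by a power of $x$.

\begin{prop}\label{classical}
{\rm(a)} Let $2\le j\le d$ and let $(v,w)$ be the last pair of $\theta_j$. Replacing $v$ by $x^sv$ and contracting $v$ with $w$ gives $-s(d-j+1)\,\theta_{j-1}$.

\smallskip\noindent
{\rm(b)} The map $\ev$ is surjective, and its kernel is $\cI(\Sigma)$.
\end{prop}

\begin{proof}
For a Laurent series in $u^{-1}$, write $\Theta\equiv0$ if the coefficients of all negative powers of $u$ lie in $\cI$. This property is preserved by $d/du$, by multiplication by $\bar C[u]$, and by substitutions $v\to g(u,x)v$ with $g$ a polynomial.

\emph{Step 1: $\Theta_j\equiv0$ for $0\le j\le d$.} This is clear for $j=0$. Expansion along $w$ gives
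\begin{equation}\label{laplace}
\Theta_j=(\sR v,w)\,\Theta_{j-1}-\sum_a(\sR v_a,w)\,\Theta_{j-1}|_{v_a\to v},
\end{equation}
where the sum is over the $s(j-1)$ letters $v_a$ of $\Theta_{j-1}$. By induction,
$$u\,\Theta_j-\Theta_j|_{w\to(-x)^sw}=(v,w)\,\Theta_{j-1}-\sum_a(v_a,w)\,\Theta_{j-1}|_{v_a\to v}\equiv0.$$
So if the coefficient of $u^{-n}$ in $\Theta_j$ is in $\cI$, with $n\geq1$, then so is that of $u^{-n-1}$. The case $n=1$ holds by definition.

\emph{Step 2: $\cI$ is stable under contraction.} Consider one of the products which span $\cI$. If at most one of the contracted letters belongs to $\theta_j$, the result is a multiple of a product of the same form. So suppose that both belong to $\theta_j$. We may assume that the first carries a polynomial $f(x)$ and that the second carries none.

First let the two letters be the last pair, and let $f(x)=g(x^s)$. Define the polynomial $\tilde g=(g(u)-g(x^s))/(u-x^s)$, so that $f\sR=g(u)\sR-\tilde g$. From $d\sR/du=-\sR^2$ and $P\,\tr(\sR)=sP'$ we get
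$$s\,\Theta_{j-1}'=\tr(\sR)\,\Theta_{j-1}-\sum_a\Theta_{j-1}|_{v_a\to\sR v_a}.$$
By \eqref{laplace}, the contraction of $\Theta_j$ is therefore
\begin{equation}\label{contr}
\tr(f\sR)\Theta_{j-1}-\sum_a\Theta_{j-1}|_{v_a\to f\sR v_a}
=s\,g(u)\Theta_{j-1}'-\tr(\tilde g)\Theta_{j-1}+\sum_a\Theta_{j-1}|_{v_a\to\tilde gv_a}.
\end{equation}
This is $\equiv0$ by Step 1. For $g(u)=u$, the coefficient of $u^{-1}$ in \eqref{contr} is $(-s-N+s(j-1))\theta_{j-1}$. As $N=s(d-1)$, this proves (a).

For $Sp_N$ the series $\Theta_j$ is alternating, so it only remains to treat the last pair with $f$ odd. Then $f\sR$ is skew-adjoint. In the left side of \eqref{contr} the trace vanishes, and the two terms coming from each factor $(\sR v_a,v_b)$ cancel.

For $O_N$ the series $\Theta_j$ is alternating in the $v$'s and in the $w$'s, so \eqref{contr} covers every pair $(v_a,w_b)$. Replacing $u$ by $-u$ exchanges the $v$'s with the $w$'s, up to sign. So it only remains to contract $v_1$ with $v_2$. Put $\sR^*=(u+x)^{-1}$. The contraction sends
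$$(\sR fv_1,w_b)(\sR v_2,w_{b'})\longmapsto(f\sR\sR^*w_{b'},w_b).$$
If $f$ is even this is symmetric in $b,b'$, and the alternating sum vanishes. If $f=2xh$ with $h$ even, then $f\sR\sR^*=h(\sR-\sR^*)$, and the right side is $(\sR hw_{b'},w_b)-(\sR hw_b,w_{b'})$. So the contraction of $\Theta_j$ is
$$2\sum_{b=1}^j(-1)^b\,\Theta_{j-1}(hw_b,v_3,\ldots,v_j;\,w_1,\ldots,\widehat{w_b},\ldots,w_j)\equiv0.$$

\emph{Step 3: polarization.} Let $\Sigma'=\Sigma\sqcup\{a_1,b_1,\ldots,a_m,b_m\}$. Define $\pi\colon\cD^0(\Sigma')\to\cD(\Sigma)$ by replacing each $a_i$ by $xa_i$ and contracting $a_i$ with $b_i$. Since traces generate $\bar C$, the image of $\pi$ is the part of $\cD(\Sigma)$ of degree $m$.

Call an element \emph{symmetric} if it is unchanged by permuting the pairs $(a_i,b_i)$, and is multiplied by $-\epsilon$ on exchanging $a_i$ and $b_i$. Symmetrizing $\psi$ does not change $\pi(\psi)$. The function $\ev(\pi(\psi))$ is obtained from $\ev(\psi)$ by inserting $x$ in each pair of slots, using $\fg\cong\Lambda^2V$ or $\fg\cong S^2V$. By polarization, this insertion is a bijection from the symmetric multilinear invariants to the invariants of degree $m$ in $x$. So $\ev$ is surjective, by the first fundamental theorem.

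Let $\phi\in\ker(\ev)$ have degree $m$, and write $\phi=\pi(\psi)$ with $\psi$ symmetric. Then $\ev(\psi)=0$, so $\psi\in\cI(\Sigma')$ by the second fundamental theorem. Step 2 gives $\phi\in\cI(\Sigma)$. Conversely $\theta_d\in\ker(\ev)$, and then (a) shows that every $\theta_j$ is in $\ker(\ev)$.
\end{proof}

Let $\cK_d$ be the kernel of $\cA_d\to\End(V^{\otimes d})$. It is spanned by the elements \eqref{Weyl}, with the $2d$ arguments placed in all possible ways at the boundary points of a diagram. For $\fsp_N$ it is one-dimensional.

\begin{thm}\label{degmain}
Let $\fg=\fso_N$ or $\fsp_N$, let $d$ and $s$ be as in \eqref{constants}, and let $k\ge0$. Then $\Phi\colon\cW_k\to\cT_k$ is surjective. Its kernel is the two-sided ideal generated by the finite-dimensional spaces
$$\cQ_j=\tr_j\big(\cK_d\,y_{j+1}^s\cdots y_d^s\big)\subseteq\cW_j,\qquad 1\le j\le\min(k,d).$$
\end{thm}

\begin{proof}
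Filter $U\fg$, and hence $C$ and $\cT_k$, by degree. Filter $\cW_k$ by also giving each dot degree one. As $G$ is reductive, $\gr C=\bar C$ and $\gr\cT_k=(\CC[\fg]\otimes\End(V^{\otimes k}))^G$. The leading term of $\Phi(y_i)$ is $x$ acting in the $i$th factor.

Modulo lower terms, dots pass through crossings, and a loop with $\ell$ dots is $\epsilon\,\tr(x^\ell)$. So the basis theorem identifies $\gr\cW_k$ with $\cD(\Sigma)$, where $\Sigma$ is the set of the $2k$ boundary points. Under this identification $\gr\Phi=\ev$, and closing a strand is $\epsilon$ times a contraction. By Proposition \ref{classical}(b), $\gr\Phi$ is surjective, and hence so is $\Phi$.

Let $I$ be the ideal generated by the $\cQ_j$. Then $I\subseteq\ker\Phi$, because $\Phi$ is compatible with partial traces. Thus $\gr I\subseteq\gr\ker\Phi\subseteq\cI(\Sigma)$, and it suffices to show that $\cI(\Sigma)\subseteq\gr I$.

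Apply Proposition \ref{classical}(a) $d-j$ times. It shows that $\gr I$ contains $\theta_j$, with its arguments placed in any way at the first $j$ top points and the first $j$ bottom points. Now let $\phi$ be one of the products which span $\cI(\Sigma)$. Extra powers of $x$ can be supplied by multiplying on the left and right by the $y_i$, so assume that there are none. Suppose that $j+a$ arguments of $\theta_j$ are top points and $j-a$ are bottom points. By symmetry we may take $a\ge0$. Then $j+a\le k$, and at least $a$ of the other symbols in $\phi$ join two bottom points.

Move $a$ of the top arguments to the bottom positions $j-a+1,\ldots,j$, to get an element $\theta'\in\gr I$ on the first $j$ strands. Let $b\in\cA_k$ have $a$ nested cups and $a$ nested caps in positions $j-a+1,\ldots,j+a$. Up to sign, $\theta'b$ consists of $\theta_j$ with $j+a$ top and $j-a$ bottom arguments, together with $a$ caps and $k-j-a$ vertical strands. Multiply it by a Brauer diagram on these vertical strands, and then by permutations on both sides. This gives $\pm\phi$.
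\end{proof}

\begin{remark}
For $\fso_N$, consider the placements of the arguments of $\theta_j$ up to permutations of the top and of the bottom points. Such a placement is determined by the number $a$ of letters $v$ at the top, and $a$ is equivalent to $j-a$. So $\lfloor j/2\rfloor+1$ elements of $\cQ_j$ suffice in Theorem \ref{degmain}.
\end{remark}

\subsection{The affine BMW algebra relations}

\paragraph{Preliminaries on the finite BMW algebra.}
Let $A(m,n)$ be the Kauffman skein space of tangles in a box with $m$ bottom and $n$ top points, so that $A_n=A(n,n)$. Call an element \emph{null} if it acts as zero $V^{\otimes m}\to V^{\otimes n}$, and let $K_n\subseteq A_n$ be the null ideal. Any diagram which contains a null element is null. Let $J_n\subseteq A_n$ be the ideal generated by the $E_i$. Then
$$H_n=A_n/J_n=\bigoplus_{\mu\vdash n}\End(S^\mu)$$
is the Hecke algebra, with $T_i$ acting by $q$ on $S^{(n)}$. We use the following theorem of Wenzl \cite{We} (see also \cite{TW}). The maps
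\begin{equation}\label{full}
A(m,n)\longrightarrow\Hom_{\tilde U}(V^{\otimes m},V^{\otimes n})\quad\hbox{are surjective,}
\end{equation}
and the image of $K_n$ in $H_n$ is
\begin{equation}\label{Kbar}
\bar K_n=\bigoplus_{\mu\vdash n,\ \hgt(\mu)\ge d}\End(S^\mu).
\end{equation}
The ideal $J_n$ is the image of $A(n-2,n)\otimes_{A_{n-2}}A(n,n-2)$. In a semisimple category, the composition map $\Hom(X,X')\otimes_{\End(X)}\Hom(X',X)\to\End(X')$ is injective. So \eqref{full} implies that
\begin{equation}\label{KJ}
\begin{array}{c}
\hbox{$K_n\cap J_n$ is spanned by products $fg$ with $f\in A(n-2,n)$, $g\in A(n,n-2)$,}\\
\hbox{in which $f$ or $g$ is null.}
\end{array}
\end{equation}
Bending one end turns a null $f$ or $g$ into an element of $K_{n-1}$. By induction, $K_n=0$ for $n<d$ and $K_d\cong\bar K_d$. So $K_d$ has dimension $1$ for $\fsp_N$, and dimension $\frac1{d+1}\binom{2d}d$ for $\fso_N$.

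\paragraph{Preliminaries on annular closure.}
Write the solid torus as $(\hbox{annulus})\times[0,1]$, so that the product in $W_k$ is stacking along $[0,1]$. We view it along the pole, with the upper face in front. For $b\in A_{m+k}$, draw $b$ in a box to the right of the pole. Join its first $m$ top points to its first $m$ bottom points by parallel arcs around the pole:
$$\tau_k(b)=\ \begin{tikzpicture}[baseline=-2pt,scale=.75]
\draw (0.9,-.45) rectangle (2.9,.45); \node at (1.9,0) {$b$};
\draw[very thick] (1.3,.45) to[out=90,in=90] (-1,.45) -- (-1,-.45) to[out=-90,in=-90] (1.3,-.45);
\draw (0,0) circle (.17); \node at (0,0) {$*$};
\draw[very thick] (2.5,.45)--(2.5,1.1); \draw[very thick] (2.5,-.45)--(2.5,-1.1);
\node[left] at (-1,0) {$\scriptstyle m$};
\node[right] at (2.5,.9) {$\scriptstyle k$}; \node[right] at (2.5,-.9) {$\scriptstyle k$};
\end{tikzpicture}\ \in W_k .$$
Call these $2m$ points \emph{closed} and the other $2k$ points \emph{open}. The open top points are lifted to the upper face, and the open bottom points are pushed to the lower face. The two sets of endpoints are identified along the vertical lines of the box, so that $\tau_k$ is the natural map $A_k\to W_k$ when $m=0$. Left multiplication by an affine braid drags the upper endpoints around in front of the picture. Right multiplication drags the lower endpoints around behind it.

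Cutting the annulus along a ray shows that every tangle in the solid torus is some $\tau_k(b)$. From the definition of $\Phi$,
\begin{equation}\label{taucl}
\Phi(\tau_k(b))=\epsilon^m\,\cl_{V^{\otimes m}}(b).
\end{equation}
The map $\tau_k$ commutes with multiplication by $A_k$ on the open strands, and isotopy gives
\begin{equation}\label{taurules}
\tau_k((a\otimes1)b)=\tau_k(b(a\otimes1)),\qquad
\tau_k(b\otimes1)=\tau_{k-1}(b),\qquad
\tau_k(a\otimes b)=\tau_0(a)\tau_k(b).
\end{equation}
In the first rule $a\in A(m',m)$ and $b\in A(m+k,m'+k)$. In the second we use $W_{k-1}\subseteq W_k$. In the third, $b$ has at least $k$ strands. Put
\begin{equation}\label{Qdef}
Q_j=\tau_j(K_d)=\tr_j\big(K_d\,Y_{j+1}\cdots Y_d\big)\subseteq W_j,\qquad 1\le j\le d.
\end{equation}
In both expressions a bundle of $d-j$ strands goes once around the pole. They differ by a braiding and twisting of the $2d$ ends of the box, which maps $K_d$ onto itself. Only the first expression is used below.

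Let $I_k^{(n)}$ be the ideal of $W_k$ generated by the $\tau_j(K_{n'})$ with $n'\le n$ and $0\le j\le\min(k,n')$. Note that $\tau_0(K_{n'})=0$, because $\Phi$ is the identity on $W_0=C$.

\begin{lemma}\label{unwind}
Let $1\le k\le n$.

\smallskip\noindent
{\rm(a)} Let $b\in A_n$ consist of a null element with $2n-2$ ends, together with one unknotted arc $\alpha$. Suppose that $\alpha$ lies in front of the rest and has an open top end, or lies behind the rest and has an open bottom end. Then $\tau_k(b)\in I_k^{(n-1)}$.

\smallskip\noindent
{\rm(b)} $\tau_k(K_n\cap J_n)\subseteq I_k^{(n-1)}$.
\end{lemma}

\begin{proof}
(a) We treat the case that $\alpha$ is in front, with open top end $p$. The other case is the same, with right multiplication in place of left multiplication. We ignore powers of $z$ which come from the framing.

If the other end of $\alpha$ is an open bottom point, then $b=\beta(g\otimes1)\beta'$. If it is an open top point, then $b=\beta E_{n-1}(g\otimes1)$. Here $g\in K_{n-1}$, and $\beta,\beta'$ are braids on the open strands. In both cases $\tau_k(b)\in W_k\,\tau_{k-1}(g)\,W_k$.

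Now suppose that the other end of $\alpha$ is closed. In $\tau_k(b)$, the strand from $p$ follows $\alpha$, goes around the pole along a closing arc, and enters the box again at a closed point $p'$. Nothing lies in front of this part of the strand. Drag the upper endpoint from $p$ along it to $p'$. This erases $\alpha$ and the closing arc. Then drag the endpoint back to $p$ along a path inside the box. The whole motion is left multiplication by an affine braid $\beta$. The result has one closing arc fewer, and the box still contains the null element. So $\beta\,\tau_k(b)\in\tau_k(K_{n-1})$, and $\beta$ is invertible.

(b) Use \eqref{KJ}, and suppose that $g$ is null. By the skein relation, $A(n-2,n)$ is spanned by one tangle for each matching, with unknotted arcs layered from front to back in any chosen order. Every matching has an arc with two top ends. So we may assume that such an arc $\alpha$ lies in front of the rest of $fg$. If $\alpha$ has an open end, apply (a). If both ends are closed, the first rule in \eqref{taurules} moves $\alpha$ around the pole to the bottom of the box, and $\tau_k(fg)\in\tau_k(K_{n-2})$. If $f$ is null, use instead an arc of $g$ which has two bottom ends and lies behind the rest.
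\end{proof}

Lemma \ref{unwind}(b) allows us to pass to the Hecke algebra. For $n=m+k$, let $H_m$ and $H_k'$ be the subalgebras of $H_n$ on the first $m$ and the last $k$ strands.

\begin{lemma}\label{hecke}
Let $n=m+k>d$ and $k\ge1$. Then
$$\bar K_n=[H_m,\bar K_n]+H_k'\,\bar K_{n-1}\,H_n+H_{n-d}\otimes\bar K_d,$$
and the last summand can be omitted if $k>d$.
\end{lemma}

\begin{proof}
The right side is contained in the left. Write $S^\mu=\bigoplus_{\lambda\vdash m}S^\lambda\otimes S^{\mu/\lambda}$ as a module for $H_m\otimes H_k'$. Taking traces over the $S^\lambda$ gives
\begin{equation}\label{coinv}
\bar K_n/[H_m,\bar K_n]=\bigoplus_{\lambda\subseteq\mu,\ \hgt(\mu)\ge d}\End(S^{\mu/\lambda}).
\end{equation}
Call a pair $(\lambda,\mu)$ \emph{critical} if $\hgt(\mu)=d$ and $\mu/\lambda$ lies in the first $c$ columns.

Let $(\lambda,\mu)$ be a pair in \eqref{coinv} which is not critical. Then some corner of $\mu$ lying in $\mu/\lambda$ can be removed so as to leave a partition $\mu^-$ with $\hgt(\mu^-)\ge d$. Let $t$ be a standard tableau of shape $\mu/\lambda$ with its last entry in this corner, and let $v_t$ be the corresponding seminormal basis vector. Then $S^\lambda\otimes v_t\subseteq\bar K_{n-1}S^\mu$. In the seminormal form, $v_{s_it}$ is a linear combination of $v_t$ and $T_iv_t$ whenever $s_it$ is standard. Such moves connect all standard tableaux of a given skew shape, so $H_k'v_t=S^{\mu/\lambda}$. Hence $H_k'\bar K_{n-1}H_n$ contains every endomorphism of $S^\mu$ with image in $S^\lambda\otimes S^{\mu/\lambda}$. Its image in \eqref{coinv} therefore contains all the noncritical summands.

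Now let $(\lambda,\mu)$ be critical. This forces $k\le d$. Write $\lambda=\nu+\alpha$ and $\mu=\nu+\beta$, where $\alpha$ and $\beta$ consist of the first $c$ columns. Then $|\beta|=d$, $|\nu|=n-d$ and $\beta/\alpha=\mu/\lambda$.

Use Jimbo's duality $H_n=\End_{U_q\fgl_n}(\sV^{\otimes n})$ \cite{Ji}, where $\sV$ is the defining representation of $U_q\fgl_n$. Write $\sV_\lambda$ for the irreducible module with highest weight vector $v_\lambda$. Let $h\in\bar K_n$, and choose a decomposition of $\sV^{\otimes m}$ into irreducibles. The $(\lambda',\mu')$ component of $h$ in \eqref{coinv} is the $\mu'$-isotypic part of
$$\sum(\pi\otimes1)\,h\,(\iota\otimes1)\in\End(\sV_{\lambda'}\otimes\sV^{\otimes k}),$$
where $(\iota,\pi)$ runs over the inclusions and projections of the copies of $\sV_{\lambda'}$.

Fix summands $\sV_\nu\subseteq\sV^{\otimes(n-d)}$ and $\sV_\alpha\subseteq\sV^{\otimes(d-k)}$. For module maps
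$$\phi\colon\sV_\beta\to\sV_\alpha\otimes\sV^{\otimes k}\quad\hbox{and}\quad
\psi\colon\sV_\alpha\otimes\sV^{\otimes k}\to\sV_\beta,\qquad\hbox{put}\quad
h=1_{\sV_\nu}\otimes\phi\psi\in H_{n-d}\otimes\bar K_d.$$
Suppose that $h$ has a nonzero component at a critical pair $(\lambda',\mu')$. Then $\sV_{\lambda'}$ occurs in $\sV_\nu\otimes\sV_\alpha$, and $\sV_{\mu'}$ occurs in $\sV_\nu\otimes\sV_\beta$. Since $\mu'\supseteq\beta$ and $\hgt(\mu')=|\beta|$, the first $c$ columns of $\mu'$ are $\beta$. So $\mu'/\beta$ is a translate of a partition, and this partition is $\nu$ by the Littlewood--Richardson rule. Thus $\mu'=\mu$. The partition $\lambda'$ agrees with $\mu$ beyond column $c$, contains $\alpha$, and has size $|\nu|+|\alpha|$. Thus $\lambda'=\lambda$.

The modules $\sV_\lambda$ and $\sV_\mu$ occur once in $\sV_\nu\otimes\sV_\alpha$ and $\sV_\nu\otimes\sV_\beta$, with $v_\lambda=v_\nu\otimes v_\alpha$ and $v_\mu=v_\nu\otimes v_\beta$. So the $(\lambda,\mu)$ component of $h$ is $\hat\phi\hat\psi$, where
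$$\hat\phi=(\pi_\lambda\otimes1)(1\otimes\phi)\,\iota_\mu,\qquad
\hat\psi=\pi_\mu\,(1\otimes\psi)(\iota_\lambda\otimes1).$$
If $\phi\ne0$, the highest weight vector $\phi(v_\beta)$ has a nonzero component $v_\alpha\otimes w$. Then $\hat\phi(v_\mu)$ has the component $v_\lambda\otimes w$. If $\psi\ne0$, then $\psi(v_\alpha\otimes w')=v_\beta$ for some $w'$, because $v_\alpha\otimes\sV^{\otimes k}$ generates $\sV_\alpha\otimes\sV^{\otimes k}$ under the lowering operators. Then $\hat\psi(v_\lambda\otimes w')=v_\mu$.

So $\phi\mapsto\hat\phi$ and $\psi\mapsto\hat\psi$ are injective. All four spaces of module maps have dimension equal to the number of standard tableaux of shape $\beta/\alpha=\mu/\lambda$, so both maps are bijective. Hence the products $\hat\phi\hat\psi$ span $\End(S^{\mu/\lambda})$. Thus $H_{n-d}\otimes\bar K_d$ maps onto the sum of the critical summands.
\end{proof}

\begin{thm}\label{affmain}
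Let $\fg=\fso_N$ or $\fsp_N$, let $q$ not be a root of unity, and let $k\ge0$. Then $\Phi\colon W_k\to\bT_k$ is surjective. Its kernel is the two-sided ideal generated by the finite-dimensional spaces
$$Q_j=\tr_j\big(K_d\,Y_{j+1}\cdots Y_d\big)\subseteq W_j,\qquad 1\le j\le\min(k,d).$$
\end{thm}

\begin{proof}
\emph{Step 1: $\Phi$ is surjective, with kernel $\sum_n\tau_k(K_n)$.}
Let $\overline W$ be the vector space $W_k/\sum_n\tau_k(K_n)$. By \eqref{taucl}, $\Phi$ is defined on $\overline W$. Let $X$ be a $\tilde U$-summand of $V^{\otimes m}$, and let $f\in\End_{\tilde U}(X\otimes V^{\otimes k})$. Extend $f$ by zero and lift it to $b\in A_{m+k}$, using \eqref{full}. Let $[X,f]\in\overline W$ be the class of $\tau_k(b)$. Then $\Phi[X,f]=\pm\cl_X(f)$.

For each $\sigma$-orbit of dominant weights $\lambda\in\ZZ^r$, choose a simple $\tilde U$-module $X_\lambda$ containing $L(\lambda)$. If $\sigma\lambda=\lambda$, then $X_\lambda=L(\lambda)$ as a $U$-module, and this orbit contributes $\End_{\tilde U}(X_\lambda\otimes V^{\otimes k})$ to the left side of \eqref{cliso}. If $\sigma\lambda\ne\lambda$, then $X_\lambda=L(\lambda)\oplus L(\sigma\lambda)$, and the orbit contributes the block diagonal elements of that space. So $f\mapsto\pm[X_\lambda,f]$ defines a linear map $\xi$ from the left side of \eqref{cliso} to $\overline W$, with $\Phi\xi=\cl$. As $\cl$ is bijective, $\Phi$ is surjective, and it remains to show that $\xi$ is surjective.

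The case $k=0$ of the last paragraph shows that $C$ is spanned by the $\tau_0(a)$. By the third rule in \eqref{taurules}, $W_k$ is then spanned over $\CC$ by the $\tau_k(b)$. By \eqref{full} and the first rule, $[X,f]$ depends only on the isomorphism class of $(X,f)$, and $\overline W$ is spanned by the $[X,f]$ with $X$ simple. This finishes the symplectic case.

In the orthogonal cases $\cl_D(1)=1$ in $C$, because $D$ is trivial as a $U$-module. So the third rule gives
$$[D\otimes X,1\otimes f]=[X,f].$$
Every simple $X$ is some $X_\lambda$ or $D\otimes X_\lambda$, so the modules $X_\lambda$ suffice. If $\sigma\lambda\ne\lambda$, then $\delta=\mathrm{diag}(1,-1)$ is an isomorphism $D\otimes X_\lambda\to X_\lambda$. Hence $[X_\lambda,f]=[X_\lambda,\delta f\delta]$, and $f$ may be replaced by its block diagonal part. Thus $\xi$ is surjective.

\emph{Step 2: $\tau_k(K_n)\subseteq I_k^{(n-1)}$ whenever $n>d$ and $1\le k\le n$.}
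By Lemma \ref{unwind}(b), $\tau_k$ induces a linear map $\bar K_n\to W_k/I_k^{(n-1)}$. We check that it kills the three summands in Lemma \ref{hecke}.

It kills $[H_m,\bar K_n]$ by the first rule in \eqref{taurules}. For the second summand, write $H_n=\sum_{a=1}^nH_{n-1}\beta_a$. Here $\beta_a$ is the braid in which one strand runs from the top point $n$ to the bottom point $a$ in front of the others, and the others do not cross. Lemma \ref{unwind}(a) applies to the elements of $K_{n-1}\beta_a$, and $\tau_k$ commutes with braids on the open strands. So the map kills $H_k'\bar K_{n-1}H_n$. Finally, if $k\le d$, then $\tau_k(A_{n-d}\otimes K_d)\subseteq C\,Q_k\subseteq I_k^{(d)}\subseteq I_k^{(n-1)}$ by the third rule.

Now apply Step 2 with each $j\le\min(k,n)$ in place of $k$. This gives $I_k^{(n)}=I_k^{(n-1)}$ for all $n>d$. By Step 1, $\ker\Phi=I_k^{(d)}$. Since $K_n=0$ for $n<d$, this is the ideal in the statement.
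\end{proof}

\begin{remark}
In \cite{DRV2} the coefficient ring is the whole center $\hat C$. The description of the kernel is the same over $\hat C$. Indeed, by the proof of Proposition \ref{rank}, the map from the free module $\hat C\otimes_C\cT_k$, or $\hat C\otimes_C\bT_k$, to \eqref{adjU} is bijective over the fraction field of $\hat C$. So it is injective.
\end{remark}

\section{Specializations}\label{sec:special}

Our last goal is to pass from the universal action to particular modules and particular parameters. Propositions \ref{sharp} and \ref{modules} hold in both cases, and we write them in the notation of the affine case.

\subsection{The characteristic identity and the higher relations}

On $L(\mu)\otimes V$ the operators $y_1$ and $Y_1$ are diagonalizable. By \cite[\S3]{DRV2}, their eigenvalues are among the numbers $\eta$ and $\epsilon q^{2\eta}$, respectively, where $\eta$ runs over
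\begin{equation}\label{roots}
\half\pm(\mu_i+\rho_i)\quad(1\le i\le r),\qquad\hbox{together with $0$ if $N$ is odd.}
\end{equation}
By the description of $C$ in the proof of Proposition \ref{rank}, there is a monic polynomial $\chi(u)=\sum\chi_iu^i\in C[u]$ of degree $N$ with these roots on each $L(\mu)$. Finite-dimensional modules separate the elements of $U$, so $\Phi$ kills $\chi(y_1)$, respectively $\chi(Y_1)$. This is the \emph{characteristic identity}. It generates the kernel for $k=1$, because $\omega_1=N$.

\begin{prop}\label{sharp}
Let $1\le j\le\min(k,d)$. Then $Q_j$ is not contained in the ideal of $W_k$ generated by $Q_1,\ldots,Q_{j-1}$.
\end{prop}

\begin{proof}
Let $\mathrm{sgn}$ denote the characters $E_i\mapsto0$, $T_i\mapsto-q^{-1}$ of the algebras $A_n$ (in the degenerate case, $e_i\mapsto0$, $t_i\mapsto-1$). Put $a=d-j$. Since $a<d$, the algebra $A_a=\End_{\tilde U}(V^{\otimes a})$ is semisimple. Let $p$ be its central idempotent for $\mathrm{sgn}$.

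Replace the pole by $a$ parallel strands carrying $p$. This gives a homomorphism
$$\Psi\colon W_k\longrightarrow pA_{a+k}p.$$
It sends $Y_i$ to $p$ times the Jucys--Murphy element of strand $a+i$, and it sends each element of $C$ to its scalar on $pV^{\otimes a}$. For $i<j$ we have $\Psi(Q_i)\subseteq K_{a+i}=0$. The spaces $Q_1,\ldots,Q_j$ generate the kernel of $\Phi$ on $W_j$. So it suffices to find $w$ in that kernel with $\Psi(w)\ne0$ in $A_d\subseteq A_{a+k}$.

The action of $\chi_i$ on the modules $M\otimes V^{\otimes(j-1)}$ is an element of $\bT_{j-1}$. Lift it to $\chi_i'\in W_{j-1}$. By the characteristic identity for $M\otimes V^{\otimes(j-1)}$, the element $w=\sum\chi_i'Y_j^i$ is in the kernel.

The summand of $V^{\otimes(d-1)}$ on which $A_{d-1}$ acts by $\mathrm{sgn}$ is $L(\mu)$, where $\mu=(1^r)$ for $\fsp_N$ and $\mu=0$ for $\fso_N$. So $\mathrm{sgn}(\Psi(w))$ is the value of $\chi$, specialized at this $\mu$, at the point $\mathrm{sgn}(\Psi(Y_j))$. That point corresponds to $\eta=\half y-(d-1)$. For $\fsp_N$ we have $\eta=\half$, while $\mu_i+\rho_i\ge2$. For $\fso_N$ we have $\eta=-\half(N+1)$, while $0\le\rho_i\le\half N-1$. In neither case does $\eta$ occur in \eqref{roots}. Hence $\Psi(w)\ne0$.
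\end{proof}

\begin{example}
Let $\fg=\fsp_2$, so that $d=2$ and $C=\CC[h^2]$, where $h^2$ acts on $L(\mu)$ by $(\mu+1)^2$. Theorem \ref{degmain} says that $\cT_k$ is the quotient of $\cW_k$ by
$$(y_1-\half)^2=h^2\qquad\hbox{and}\qquad 1-t_1+e_1=0.$$
It has rank $\binom{2k}k$. The second relation cannot be replaced by the characteristic identity for $y_2$, which is $(y_2-\half)^2=h^2+2y_1$. Indeed, $\cW_2$ has a one-dimensional representation with $h^2=0$, $y_1=\half$, $y_2=-\half$, $t_1=-1$ and $e_1=0$. It satisfies both characteristic identities, but $1-t_1+e_1$ acts by $2$.
\end{example}

\subsection{The centralizer of a single module}

Let $M$ be any $U$-module, and let $\fa$ be its annihilator in $F$. Condition (i) below is a form of Kostant's problem for $M$.

\begin{prop}\label{modules}
The map $W_k\to\End_U(M\otimes V^{\otimes k})$ is surjective for all $k$ if and only if
\begin{enumerate}
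\item[\rm(i)] for all $k$, the image of every $U$-linear map $V^{\otimes 2k}\to\End(M)$ lies in $F/\fa$, and
\item[\rm(ii)] $\fa+\sigma(\fa)=F$ if $\fg=\fso_{2r}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{adjM}, \eqref{adjU} and the surjectivity of $\Phi$, the image of $W_k$ is the image of
$$\Hom_{\tilde U}(V^{\otimes2k},F)\longrightarrow\Hom_U(V^{\otimes2k},F/\fa)\hookrightarrow\Hom_U(V^{\otimes2k},\End(M)).$$
The second map is onto for all $k$ exactly when (i) holds. If $\fg\ne\fso_{2r}$, the first map is onto by complete reducibility.

If $\fg=\fso_{2r}$, the middle term equals $\Hom_{\tilde U}(V^{\otimes2k},F/\fa\oplus F/\sigma(\fa))$. When (ii) holds, $F\to F/\fa\oplus F/\sigma(\fa)$ is onto, and hence so is the first map. When (ii) fails, the class of $(1,-1)$ spans a copy of $D$ in the cokernel. As $D$ occurs in $V^{\otimes2r}$, the first map is then not onto for $k=r$.
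\end{proof}

\begin{cor}\label{verma}
Let $M(\lambda)$ be any Verma module for $U\fg$. If $\fg=\fso_{2r}$, assume that $\prod_i(\lambda_i+\rho_i)\ne0$. Let $\cW_k(\lambda)$ be the specialization of $\cW_k$ at the central character of $M(\lambda)$. Then, for every $k$,
$$\End_\fg\big(M(\lambda)\otimes V^{\otimes k}\big)\cong\cW_k(\lambda)\big/\big\langle\cQ_1,\ldots,\cQ_{\min(k,d)}\big\rangle.$$
For the excluded weights, the action of $\cW_r$ does not give the whole centralizer.
\end{cor}

\begin{proof}
By Duflo's theorem \cite[8.4.3]{Di}, $\fa$ is generated by a maximal ideal of $Z(U\fg)$. By \cite{Jo} (see also \cite[7.25]{Ja}), $U\fg$ maps onto the locally finite part of $\End(M(\lambda))$. So (i) holds. Condition (ii) says that $\sigma$ moves the central character, which means that $\prod_i(\lambda_i+\rho_i)\ne0$.

When this holds, the quotient on the right maps onto the centralizer. The quotient has dimension $\omega_k$ by Theorem \ref{degmain} and Proposition \ref{rank}. The centralizer is $\Hom_\fg(V^{\otimes2k},U\fg/\fa)$, which has dimension $\omega_k$ by separation of variables. The last claim is contained in the proof of Proposition \ref{modules}.
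\end{proof}

\subsection{Admissible parameters}

The introduction of \cite{DRV2} raises the question of whether all admissible complex parameters are specializations of the universal ones. This requires that the rank be treated as a variable, since $z_0^{(0)}=\epsilon N$ and $z=\epsilon q^y$. With that understanding, the answer follows directly from the product formulas in \cite[Theorems 3.3 and 3.5]{DRV2}. In terms of power sums they read
\begin{align}
\frac{z_0(u)+\epsilon u-\half}{\epsilon u-\half}
&=\exp\Big(\sum_{m\ge0}p_{2m}\int_{-1/2}^{1/2}\frac{dt}{(u+t)^{2m+1}}\Big),\label{univdeg}\\
Z_0^+(u)+\frac{z^{-1}}{q-q^{-1}}-\frac{u^2}{u^2-1}
&=\frac{z}{q-q^{-1}}\,\frac{u^2-q^{2\epsilon}}{u^2-1}\,
\exp\Big(\sum_{m\ge1}\frac{q^m-q^{-m}}{m}\,p_m\,(\epsilon u)^{-m}\Big).\label{univaff}
\end{align}
Here $z_0(u)=\sum_{\ell\ge0}z_0^{(\ell)}u^{-\ell}$ and $Z_0^+(u)=\sum_{\ell\ge0}Z_0^{(\ell)}u^{-\ell}$. On $L(\mu)$ we have $p_m=\sum_l l^m$ in \eqref{univdeg} and $p_m=\sum_l q^{2ml}$ in \eqref{univaff}, where $l$ runs over the numbers $\pm(\mu_i+\rho_i)$, together with $0$ if $N$ is odd. We now regard the $p_m$, including $p_0$, and $z$ as independent variables.

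In the degenerate case, admissibility means that the left side $O(u)$ of \eqref{univdeg} satisfies $O(u)O(-u)=1$ \cite{AMR,DRV1,SW}. In the affine case, admissibility determines the $Z_0^{(\ell)}$ with $\ell\le0$, and leaves $z\neq0$ and the $Z_0^{(\ell)}$ with $\ell\ge1$ free \cite[\S2]{GH}.

\begin{prop}
Every admissible choice of complex parameters for $\cW_k$ comes from a unique specialization of \eqref{univdeg}. For $q\ne0,\pm1$, the same holds for $W_k$ and \eqref{univaff} if and only if $q$ is not a root of unity.
\end{prop}

\begin{proof}
In the degenerate case, admissibility says that $\log O(u)$ is an odd series in $u^{-1}$. The coefficient of $p_{2m}$ in the exponent of \eqref{univdeg} is an odd series with leading term $u^{-2m-1}$. So the equations for $p_0,p_2,\ldots$ are unitriangular. In the affine case, choosing the $Z_0^{(\ell)}$ with $\ell\ge1$ amounts to choosing an arbitrary exponent in $u^{-1}\CC[[u^{-1}]]$ in \eqref{univaff}. All exponents occur exactly when $q^m\ne q^{-m}$ for all $m\ge1$, and then the $p_m$ are unique.
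\end{proof}

\end{document}
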